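\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\un}{\underline n}
\newcommand{\J}{\mathcal J}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{\bf\Large A Short Proof of the Local Asymptotics for Entrance Laws\\ of Reflected L\'evy Excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Cui, Wu and Xu on the excursions above the infimum of a L\'evy process with mean $-\beta<0$ and locally regularly varying L\'evy measure $\nu$. The theorem says that, as $t\to\infty$, the entrance law satisfies
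\[
\un_t\big((x,x+\delta]\big)\sim\int_x^{x+\delta}V(z)\,\nu(\beta t+dz)
\]
uniformly in $x\ge0$ and $\delta\in[\delta_0,\infty]$, where $V$ is the ascending ladder renewal function. Once the path before the first large jump and the increments after it are fixed, the admissible sizes of that jump form one interval. Integrating over this size first reduces the theorem to bounded convergence and an exponential Markov inequality. The argument needs only $t+x\to\infty$ and applies equally to the process killed below zero, so it also proves their fixed-time and killed-semigroup asymptotics.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a real L\'evy process with mean $\bE[X_1]=-\beta\in(-\infty,0)$, Gaussian coefficient $\sigma\ge0$ and L\'evy measure $\nu$. Since the mean is finite,
\begin{equation}\label{eq:moment}
\int_{\mathbb R}\big(|w|\wedge w^2\big)\,\nu(dw)<\infty .
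\end{equation}
Write $\bP_y$ for the law of $X$ started at $y$, with $\bP=\bP_0$. Let $\underline X$ and $\overline X$ be its running infimum and supremum, and $\tau_0^-$ its entrance time into $(-\infty,0)$. The It\^o measure of the excursions of $X-\underline X$ away from $0$ is denoted by $\un$, a generic excursion by $\epsilon$, and its lifetime by $\zeta$. We study the mass that the entrance law gives to a window,
\[
\un_t(x+\varDelta_\delta):=\un\big(\epsilon_t\in x+\varDelta_\delta,\ \zeta>t\big),
\qquad x+\varDelta_\delta:=(x,x+\delta],\quad x+\varDelta_\infty:=(x,\infty).
\]
Throughout, $V$ and $\widehat V$ are the renewal functions of the ascending and descending ladder heights.

For processes attracted without centering to a stable law, local estimates for $\un_t$ are due to Doney and Rivero \cite{DR}. In the heavy-tailed case with negative mean, Bansaye and Vatutin \cite{BV} considered random walks whose steps have a locally regularly varying tail of index $-\alpha<-2$. They found the asymptotic probability of staying above a fixed level and ending in a fixed interval, and showed that this event is caused by one early jump. Denisov, Vatutin and Wachtel \cite{DVW} allowed the interval to move, for steps with a subexponential density. Cui, Wu and Xu \cite{CWX} then obtained an asymptotic formula for $\un_t$ that is uniform in the position and the width of the window; it is Theorem~\ref{thm:CWX} below. Wu and Xu \cite{WXb,WXc} have since developed the local theory of lifetimes, heights and passage times in the same setting. We know of no proof of Theorem~\ref{thm:CWX} other than the original one, and our purpose is to give a simpler one.

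\subsection{Main results}

Our hypotheses are those of \cite{CWX}. We assume throughout that \textbf{$0$ is regular for $(0,\infty)$} and that the following condition holds.

\begin{condition}\label{cond}
There is $\alpha>1$ such that, for each $\delta\in(0,\infty)$, the function $x\mapsto\nu(x+\varDelta_\delta)$ is regularly varying at infinity with index $-\alpha-1$.
\end{condition}

Integrals $\int_x^{x+\delta}$ are taken over $x+\varDelta_\delta$, and we put
\[
\overline\nu(r):=\nu\big((r,\infty)\big),\qquad g(r):=\alpha\,\frac{\overline\nu(r)}{r},\qquad F(z):=\bP\big(\overline X_\infty\le z\big).
\]

\begin{theorem}[{Cui, Wu and Xu \cite[Theorem 1.5]{CWX}}]\label{thm:CWX}
Let $\delta_0>0$. As $t\to\infty$, uniformly in $x\ge0$ and $\delta\in[\delta_0,\infty]$,
\[
\un_t(x+\varDelta_\delta)\sim\alpha\int_x^{x+\delta}\frac{\overline\nu(\beta t+z)}{\beta t+z}\,V(z)\,dz\sim\int_x^{x+\delta}V(z)\,\nu(\beta t+dz).
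\]
\end{theorem}

Our proof does not depend on which of $t$ and $x$ is large, nor on whether the path starts at zero. So let $N$ stand either for $\un$ or, with $y>0$ fixed, for the law under $\bP_y$ of $X$ killed at $\tau_0^-$. In both cases $\epsilon$ is the canonical path, $\zeta$ is its lifetime, $N(\cdot)$ also denotes integration, and $N_t(A):=N(\epsilon_t\in A,\ \zeta>t)$.

\begin{theorem}\label{thm:main}
Let $t_0,\delta_0>0$. As $t+x\to\infty$, uniformly in $t\ge t_0$, $x\ge0$ and $\delta\in[\delta_0,\infty]$,
\begin{equation}\label{eq:main}
N_t(x+\varDelta_\delta)\sim N(\zeta\wedge t)\int_x^{x+\delta}F(z)\,g(\beta t+z)\,dz\sim N(\zeta\wedge t)\int_x^{x+\delta}F(z)\,\nu(\beta t+dz).
\end{equation}
\end{theorem}

Since $V=\un(\zeta)F$, this contains Theorem~\ref{thm:CWX}. It also contains the remaining main results of \cite{CWX}, namely Theorem~1.3 and Corollaries~1.4, 1.6 and~1.7 there, which we collect as follows.

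\begin{corollary}\label{cor}
Let $y,\delta_0>0$.
\begin{enumerate}
\item[(i)] For fixed $t>0$, as $x\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\begin{align*}
\un_t(x+\varDelta_\delta)&\sim\un(\zeta\wedge t)\,\nu(x+\varDelta_\delta),\\
\bP_y\big(X_t\in x+\varDelta_\delta,\ \tau_0^->t\big)&\sim\bE_y[\tau_0^-\wedge t]\,\nu(x+\varDelta_\delta).
\end{align*}
\item[(ii)] For $0\le a<b<\infty$ and continuous $f$, as $t\to\infty$,
\[
\frac1{g(\beta t)}\int_a^bf(z)\,\un_t(dz)\to\int_a^bf(z)V(z)\,dz .
\]
\item[(iii)] As $t\to\infty$, uniformly in $x\ge0$ and $\delta\in[\delta_0,\infty]$,
\[
\bP_y\big(X_t\in x+\varDelta_\delta,\ \tau_0^->t\big)\sim\widehat V(y)\int_x^{x+\delta}V(z)\,g(\beta t+z)\,dz .
\]
\end{enumerate}
\end{corollary}

From \cite{CWX} we keep the splitting at the first jump above a small multiple of $\beta t+x$, the use of a first passage time to handle the infinite mass of $\un$, and the identification of $V$ by duality and the law of large numbers. The picture of an early jump followed by a time-reversed path is already in \cite{BV}.

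What changes is the order of integration. In \cite{CWX}, a killed transition probability is integrated against $\nu$. To control that integral, the authors truncate the time of the jump, its size and the position before it, and discard paths with two large jumps. They then discretize $\nu$ and prove separate upper and lower bounds by counting grid points. We integrate over the size of the jump \emph{first}, with everything else fixed. This gives an exact formula, Lemma~\ref{lem:big}, in which the $\nu$-mass of a single bounded interval is integrated against a finite measure that does not depend on $t$, $x$ or $\delta$. Bounded convergence then replaces all the steps just listed. Corollary~\ref{cor} no longer requires the local large deviation theorem of \cite{WXa}, the decomposition of the killed semigroup, or estimates for excursions from the supremum.

Conditioning on everything except the largest summand is a known device: it underlies the simulation estimator of Asmussen and Kroese \cite{AK}. A similar exchange of integrals gives upper bounds in \cite[Section 4]{BV}, and the grid counts of \cite{CWX} can be read as a discrete form of it. For paths with no large jump we use the truncation method of Fuk and Nagaev \cite{FN}, applied directly to the Laplace exponent.

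\medskip
\noindent\textit{\textbf{Organization of this paper.}} Section~\ref{sec:prelim} lists the classical facts that we use and proves two elementary lemmas. Section~\ref{sec:proofs} contains the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fluctuation theory}

We need three standard groups of facts. None of them involves Condition~\ref{cond}.

\smallskip
\emph{Duality and the law of large numbers.} Put $R_u:=X_u-\underline X_u$. Under $\bP$, the variables $R_u$ and $\overline X_u$ have the same law for each $u$ \cite[Proposition VI.3]{Ber}. Also $X_u/u\to-\beta$ a.s.\ \cite[Theorem 36.5]{Sato}. As paths are locally bounded, it follows that almost surely
\begin{equation}\label{eq:lln}
\sup_{u\le v}|X_u+\beta u|=o(v)\ \text{ as }v\to\infty,
\qquad\text{and}\qquad \overline X_u=\overline X_\infty<\infty\ \text{ for all large }u.
\end{equation}

\emph{The excursion measure.} Under $\un$, the path has the strong Markov property at strictly positive stopping times, with the transition function of $X$ killed at $\tau_0^-$. For $a>0$, both $\un(\zeta>a)$ and $\un(\sup_s\epsilon_s>a)$ are finite. See \cite[Chapters IV and VI]{Ber} and \cite[Chapter III]{Blu}. By duality and the regularity assumption, $R$ spends no Lebesgue time at $0$. It therefore never leaves $0$ by a jump, so $\epsilon_0=0$ holds $\un$-a.e.

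\smallskip
\emph{The renewal functions.} As in \cite{CWX}, the local times at the supremum and at the infimum are both normalized by $\bE\int_0^\infty e^{-t}\,dL_t=1$. Then
\begin{equation}\label{eq:V}
\un(\zeta)<\infty,\qquad V(z)=\un(\zeta)\,F(z),\qquad \bE_y[\tau_0^-]=\un(\zeta)\,\widehat V(y).
\end{equation}
Indeed, by \cite[Lemma 1 and Theorem 6]{Cha}, $V(z)=\int_0^\infty\un_s([0,z])\,ds$ and $F$ is a constant multiple of $V$. Letting $z\to\infty$ gives the first two assertions. The third is the compensation formula for the total length of the excursions begun before the descending ladder height exceeds $y$; see also \cite[Proposition VI.17]{Ber}. In particular, $N(\zeta)<\infty$ for both choices of $N$. Moreover $F>0$ on $(0,\infty)$, since this is true of any renewal function.

\subsection{Auxiliary lemmas}

The first lemma says that, near a large level $r$, the measure $\nu$ is close to $g(r)$ times Lebesgue measure $|\cdot|$. Intervals may be open, closed, half-open or empty.

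\begin{lemma}\label{lem:flat}
The function $g$ is regularly varying with index $-\alpha-1$. Moreover, for any $\ell,\eta>0$:
\begin{enumerate}
\item[(i)] there is $C<\infty$ such that, for all large $r$, we have $\nu(B)\le Cg(r)$ for every interval $B\subset(\eta r,\infty)$ with $|B|\le\ell$;
\item[(ii)] if $r_k\to\infty$, $a_k\sim r_k$ and $B_k\subset[0,\ell]$ are intervals, then $\nu(a_k+B_k)/g(r_k)-|B_k|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $G(r):=\int_r^\infty\nu(u+\varDelta_\delta)\,du=\int_r^{r+\delta}\overline\nu(u)\,du$. Then $G(r)\le\delta\,\overline\nu(r)\le G(r-\delta)$. Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives $G(r)\sim r\,\nu(r+\varDelta_\delta)/\alpha$. A regularly varying function takes equivalent values at equivalent arguments \cite[Theorem 1.5.2]{BGT}, so $G(r-\delta)\sim G(r)$. We obtain the relation
\begin{equation}\label{eq:local}
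\nu(r+\varDelta_\delta)\sim\delta\,g(r),
\end{equation}
also recorded in \cite[Remark 1.2]{CWX}, and with it the regular variation of $g$.

For (i), put $b:=\inf B-1$. Since $g$ decreases, \eqref{eq:local} gives, for large $r$,
\[
\nu(B)\le\nu(b+\varDelta_{\ell+1})\le2(\ell+1)\,g(\eta r-1)\le Cg(r).
\]
For (ii), note that $g(a_k-1)\sim g(r_k)$. By \eqref{eq:local}, the nondecreasing functions $b\mapsto\nu((a_k-1,a_k+b])/g(r_k)$ converge pointwise on $[-1,\ell]$ to the continuous function $b+1$. Hence they converge uniformly, and so do their left limits. Taking differences gives (ii).
\end{proof}

For a path and $h>0$, let $\J^h$ be the time of its first jump of size greater than $h$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:exp}
There is $q>0$ such that, for all large $h$ and all $u,b\ge0$,
\[
\bP\big(X_u+\beta u/2>b,\ \J^h>u\big)\le h^{-qb/h}.
\]
\end{lemma}

\begin{proof}
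Choose $q>0$ with $p:=1+2q<\alpha\wedge2$, so that $\int_1^\infty w^p\,\nu(dw)<\infty$. Put $\theta:=qh^{-1}\log h$, and let $X^h$ be $X$ with its jumps greater than $h$ removed. By the L\'evy--Khintchine formula \cite[Theorem 25.17]{Sato}, $\bE[e^{\theta X^h_u}]=e^{u\psi}$ with
\[
\psi=\theta\,\bE[X_1^h]+\frac{\sigma^2\theta^2}2+\int_{-\infty}^h\big(e^{\theta w}-1-\theta w\big)\,\nu(dw).
\]
We have $\bE[X_1^h]\le-\beta$. For real $v$, we also have $e^v-1-v\le(|v|\wedge v^2)\,e^{v\vee0}$ and $|v|\wedge v^2\le|v|^p$. Therefore
\[
\frac\psi\theta\le-\beta+\frac{\sigma^2\theta}2+e^\theta\int_{-\infty}^1\big(|w|\wedge\theta w^2\big)\,\nu(dw)+\theta^{2q}e^{\theta h}\int_1^\infty w^p\,\nu(dw).
\]
As $h\to\infty$, we have $\theta\to0$ and $\theta^{2q}e^{\theta h}=(q\log h)^{2q}h^{-q}\to0$, and the first integral vanishes by \eqref{eq:moment} and dominated convergence. So for large $h$ we get $\psi\le-\beta\theta/2$, that is, $\bE[e^{\theta(X_u^h+\beta u/2)}]\le1$ for all $u$. Since $X_u=X_u^h$ on $\{\J^h>u\}$, Markov's inequality gives the bound $e^{-\theta b}=h^{-qb/h}$.
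\end{proof}

\section{Proofs of Theorems \ref{thm:CWX} and \ref{thm:main} and Corollary \ref{cor}}\label{sec:proofs}

With $q$ as in Lemma~\ref{lem:exp}, define the constant $\eta\in(0,1/4)$ by $q\big(\frac1{2\eta}-2\big)=\alpha+2$. For $t>0$, $x\ge0$ and $\delta>0$, we abbreviate
\[
r:=\beta t+x,\qquad h:=\eta r,\qquad I:=x+\varDelta_\delta .
\]
We split $N_t(I)$ according to whether $\J^h=\J^h(\epsilon)$ exceeds $t$. The two lemmas below bound one part and compute the other exactly. They are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:small}
There is $C<\infty$ such that $N\big(\epsilon_t>x,\ \J^h\wedge\zeta>t\big)\le Cr^{-\alpha-2}$ whenever $r$ is large enough.
\end{lemma}

To state the second lemma, consider triples made of a time $s>0$, a path $\epsilon$, and a separate path $X$ started at $0$. Give them the measure
\[
\mu(ds,d\epsilon,dX):=\1_{\{s<\zeta\}}\,ds\,N(d\epsilon)\,\bP(dX).
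\]
Its total mass is $N(\zeta)<\infty$. For $s<t$, define the interval
\[
D:=\big(I\cap[R_{t-s},\infty)\big)-\epsilon_s-X_{t-s}.
\]

\begin{lemma}\label{lem:big}
We have
\[
N\big(\epsilon_t\in I,\ \J^h\le t<\zeta\big)=\int_{\{s<t\}}\1_{\{s<\J^h\}}\,\nu\big(D\cap(h,\infty)\big)\,d\mu .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
A window $x+\varDelta_\delta$ with $\delta\in[\delta_0,\infty]$ is a finite or countable disjoint union of windows $x'+\varDelta_{\delta'}$ with $x'\ge x$ and $\delta'\in[\delta_0,2\delta_0]$. The three expressions in \eqref{eq:main} are additive over such a union, so uniform bounds on their ratios pass from the pieces to the whole. It thus suffices to prove \eqref{eq:main} along an arbitrary sequence of triples $(t,x,\delta)$ with
\[
t\ge t_0,\qquad x\ge0,\qquad\delta\in[\delta_0,2\delta_0],\qquad r\to\infty .
\]
All limits below are taken along this sequence.

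Since $r^{-\alpha-2}=o(g(r))$, Lemmas~\ref{lem:small} and~\ref{lem:big} give
\begin{equation}\label{eq:rep}
\frac{N_t(I)}{g(r)}=\int_{\{s<t\}}\1_{\{s<\J^h\}}\,\frac{\nu\big(D\cap(h,\infty)\big)}{g(r)}\,d\mu+o(1).
\end{equation}
As $|D|\le2\delta_0$, Lemma~\ref{lem:flat}(i) shows that the integrand is eventually bounded by a constant.

Fix $(s,\epsilon,X)$ with $s<\zeta$ and with $X$ satisfying \eqref{eq:lln}, and consider the terms of the sequence for which $t>s$. Then $D=a+B$, where $B\subset[0,2\delta_0]$ is an interval and $a:=x-\epsilon_s-X_{t-s}$. Because $t\le r/\beta$,
\[
|a-r|\le\epsilon_s+\beta s+\sup_{u\le r/\beta}|X_u+\beta u|=o(r).
\]
Hence $D\subset(h,\infty)$ eventually. Also $s<\J^h$ eventually, since $\epsilon$ is bounded on $[0,s]$. By Lemma~\ref{lem:flat}(ii), the integrand in \eqref{eq:rep} is therefore $|D|+o(1)$. Apply bounded convergence under $\mu$ to $\1_{\{s<t\}}$ times the difference between the integrand and $|D|$. Since $|D|=\int_I\1_{\{R_{t-s}\le z\}}\,dz$, this and duality yield
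\[
\frac{N_t(I)}{g(r)}=\int_{\{s<t\}}|D|\,d\mu+o(1)
=\int_0^tN(\zeta>s)\int_I\bP\big(\overline X_{t-s}\le z\big)\,dz\,ds+o(1).
\]
For $z\in I$ and $s<t$,
\[
0\le\bP\big(\overline X_{t-s}\le z\big)-F(z)\le\bP\big(\overline X_\infty>\overline X_{t-s}\big)\wedge\bP\big(\overline X_\infty>x\big).
\]
For fixed $s$ the right side tends to $0$, by \eqref{eq:lln} and because $t\vee x\to\infty$. Bounded convergence, now under the finite measure $N(\zeta>s)\,ds$, gives
\begin{equation}\label{eq:one}
\frac{N_t(I)}{g(r)}=N(\zeta\wedge t)\int_IF(z)\,dz+o(1).
\end{equation}

We turn to the two integrals in \eqref{eq:main}. Since $g(\beta t+z)\sim g(r)$ uniformly in $z\in I$,
\begin{equation}\label{eq:two}
\frac1{g(r)}\int_IF(z)\,g(\beta t+z)\,dz=\int_IF(z)\,dz+o(1).
\end{equation}
With $I':=I\cap[\overline X_\infty,\infty)$, Tonelli's theorem, Lemma~\ref{lem:flat} and bounded convergence give
\begin{equation}\label{eq:three}
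\frac1{g(r)}\int_IF(z)\,\nu(\beta t+dz)=\frac{\bE[\nu(\beta t+I')]}{g(r)}=\bE|I'|+o(1)=\int_IF(z)\,dz+o(1).
\end{equation}
Finally, $N(\zeta\wedge t)\ge N(\zeta\wedge t_0)>0$ and $\int_IF(z)\,dz\ge\int_0^{\delta_0}F(z)\,dz>0$. The main terms in \eqref{eq:one}--\eqref{eq:three} are thus bounded away from zero, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:CWX}}]
Take $N=\un$ in Theorem~\ref{thm:main}. As $t\to\infty$ we have $\un(\zeta\wedge t)\to\un(\zeta)$, and $\un(\zeta)F=V$ by \eqref{eq:V}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
(i) For fixed $t$, we have $F(z)g(\beta t+z)\sim g(z)$ as $z\to\infty$. By Lemma~\ref{lem:flat}(ii), $\int_x^{x+\delta}g(z)\,dz\sim\nu(x+\varDelta_\delta)$ uniformly in $\delta\in[\delta_0,2\delta_0]$, and hence, by additivity, uniformly in $\delta\in[\delta_0,\infty]$. Now apply Theorem~\ref{thm:main} with each choice of $N$.

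(ii) By Theorem~\ref{thm:CWX}, $\un_t((a,c])/g(\beta t)\to\int_a^cV(z)\,dz$ for every $c\in(a,b]$. This convergence of distribution functions implies weak convergence of the corresponding finite measures on $[a,b]$.

(iii) Apply Theorem~\ref{thm:main} to the killed process. Here $N(\zeta\wedge t)\to\bE_y[\tau_0^-]$, and $\bE_y[\tau_0^-]\,F=\widehat V(y)\,V$ by \eqref{eq:V}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:small} and \ref{lem:big}}\label{sec:lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:small}}]
Let $c:=\epsilon_0+1$, which is the constant $1$ or $y+1$. Put
\[
Y_s:=\epsilon_s+\beta s/2,\qquad T:=\inf\{s\ge0:Y_s>c\}.
\]
Then $T>0$ by right-continuity. Also $N(T<\zeta)<\infty$: this is clear for the killed process, and under $\un$ the event $\{T<\zeta\}$ forces $\sup_s\epsilon_s>1/2$ or $\zeta>1/\beta$.

Let $r$ be so large that $h\ge c$ and Lemma~\ref{lem:exp} applies. On $\{\epsilon_t>x,\ \J^h\wedge\zeta>t\}$ we have $Y_t>r/2>2h$. Hence $T\le t$ and $Y_T\le c+h\le2h$. So $Y$ gains more than $r/2-2h$ during $(T,t]$, with no jump greater than $h$. By the strong Markov property at $T$ and Lemma~\ref{lem:exp}, the measure of the event is at most
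\[
N(T<\zeta)\,\sup_{u\ge0}\bP\big(X_u+\beta u/2>r/2-2h,\ \J^h>u\big)\le N(T<\zeta)\,h^{-q(\frac1{2\eta}-2)}.
\]
By the choice of $\eta$, the last factor is $(\eta r)^{-\alpha-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:big}}]
Under $N$, on $\{\J^h<\zeta\}$, the time $s=\J^h$, the position $z=\epsilon_{s-}$ and the jump size $w=\epsilon_s-\epsilon_{s-}$ have the joint distribution
\begin{equation}\label{eq:firstjump}
ds\ N\big(\epsilon_s\in dz,\ s<\J^h\wedge\zeta\big)\ \1_{\{w>h\}}\,\nu(dw).
\end{equation}
For the killed process, this holds because the jumps greater than $h$ form a Poisson point process with intensity $ds\,\nu(dw)$, independent of $X^h$. For $N=\un$, the Markov property at a time $s_0>0$ then gives \eqref{eq:firstjump} on $\{s>s_0\}$, and we let $s_0\downarrow0$.

By the strong Markov property at $\J^h$, the path continues as $z+w+X$, killed below zero, where $X$ is independent of the past and has law $\bP$. For $s<t$, it is alive at time $t$ and lies in $I\subset(0,\infty)$ exactly when
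\[
z+w+X_{t-s}\in I\qquad\text{and}\qquad z+w+\underline X_{t-s}\ge0 .
\]
The second condition reads $z+w+X_{t-s}\ge R_{t-s}$. Together, the two conditions say that
\[
w\in\big(I\cap[R_{t-s},\infty)\big)-z-X_{t-s},
\]
and this set is $D$ when $z=\epsilon_s$. Integrate the indicator of this event over $s<t$ against \eqref{eq:firstjump} and $\bP$. By Tonelli's theorem we may integrate in $w$ first, which gives the stated formula.
\end{proof}

\end{document}
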